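\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\D}{\mathbf D}
\newcommand{\f}{\mathbf f}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Proj}{\mathfrak P}
\newcommand{\cM}{\mathcal M}

\title{Minimax rates for nonparametric hidden Markov models\\ with any number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

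\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants and at every sample size $N$, the minimax risk for estimating the emission densities of a nonparametric hidden Markov model with $K$ states. The densities may be linearly dependent, arbitrarily close, or equal. The risk is an explicit function of $N$, of their smoothness $s$, of their separation $\zeta\ge0$, and of the smallest singular value $\eps$ of the transition matrix. The dependence on $\eps$ is sharp when $s$ is at least half the dimension $D$ of the observations; for smaller $s$ we treat $\eps$ as fixed. Results of this kind were known only for $K=2$. One estimator attains the risk without knowledge of $s$ or $\zeta$ and without logarithmic loss. We also obtain the minimax risk for the transition matrix. For fixed $\eps$ and no separation, the rate for the densities is $N^{-1/(4K-2)}+N^{-s/(4s+D)}$. Near almost every transition matrix it is instead $N^{-1/10}+N^{-s/(4s+D)}$, for every $K\ge6$.
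\end{abstract}

\section{Introduction}

\subsection{Context and motivations}

In a hidden Markov model (HMM), an unobserved Markov chain with $K$ states selects, at each time, the density from which the observation is drawn. A mixture of unknown densities cannot be recovered from independent observations. Serial dependence changes this: an ergodic HMM is identifiable as soon as its transition matrix is invertible and its emission densities are distinct \cite{GCR,AHL}.

De Castro, Gassiat and Lacour \cite{DGL} turned identifiability into rates. They showed that emission densities of smoothness $s$ in dimension $D$ can be estimated adaptively at the usual rate $N^{-s/(2s+D)}$, up to a logarithm. They assumed linear independence of the densities and a further algebraic condition. They noted that estimation deteriorates near linear dependence, and asked whether the usual rate holds for densities that are merely distinct.

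There is a more basic question behind this one. Identifiability is lost when two densities merge or when the transition matrix becomes singular, and the constants in asymptotic results blow up there in an unknown way. How many observations does one actually need? Abraham, Gassiat and Naulet \cite{AGN1,AGN2} studied this for two states. With two states, distinct densities are automatically linearly independent and the model can be inverted by explicit formulas. Neither fact is available for $K\ge3$.

\subsection{Contribution}

We answer the question for every $K$. Here is a simplified form of the main result, Theorem~\ref{th:main}.

\begin{theorem}\label{th:simple}
Consider uniformly mixing stationary HMMs with $K$ states. Suppose that the singular values of the transition matrix are at least $\eps$, and that the emission densities are bounded, have smoothness $s\ge D/2$, and are at mutual $\mathbf L^2$ distance at least $\zeta\geq0$. The minimax $\mathbf L^2$ risk for the set of emission densities is, up to constants independent of $(N,\eps,\zeta)$,
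\[
\min\Big\{1,\ \ \big(N\eps^{4K-4}\big)^{-\frac1{4K-2}},\ \ \frac1{\sqrt N(\eps\zeta)^{2K-2}}+\big(N(\eps\zeta)^{2K-2}\big)^{-\frac s{2s+D}}\Big\}.
\]
\end{theorem}

Theorem~\ref{th:main} also covers $s<D/2$ for fixed $\eps$, where a further rate $N^{-s/(4s+D)}$ appears. The question of \cite{DGL} has a positive answer: distinct densities can always be estimated at the usual rate, with no logarithm and no algebraic condition (Corollary~\ref{cor:fixed}). Theorem~\ref{th:Q} treats the transition matrix. For fixed $\eps$, it can be learned exactly when
\[
N\gg \zeta^{-(4K-2)}+\zeta^{-(4+D/s)} .
\]

The lower bounds are attained by chains that either stay put or redraw their state from the stationary law. Most chains are much more informative. We show in Theorem~\ref{th:generic} that, near almost every transition matrix, the exponent $1/(4K-2)$ is replaced by $1/10$, whatever the number $K\ge6$ of states. This holds uniformly over all configurations of the densities.

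The key step is Lemma~\ref{lem:isolate}. It constructs a function of a few consecutive observations whose conditional expectation singles out a given group of states, at a cost of one factor $\eps\zeta$ per observation. Applied to one model, it bounds the conditioning of that model. Applied to the disjoint union of two models, it compares them without any separation.

\subsection{Related works}

Spectral estimators \cite{HKZ,AHK} were extended to nonparametric emissions in \cite{BJR,DGLC}. Leh\'ericy obtained order estimation \cite{Leh19} and adaptation to the smoothness of each state, up to logarithms \cite{Leh18}. The rates for emission densities in these works assume linear independence. The closest work is \cite{AGN2}. For $K=2$, our rates agree with theirs when the distance to independence is large enough for their bounds to apply. They also track the smallest transition probability and unequal smoothnesses, which we do not.

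The exponent $4K-2$ is known from parametric mixtures \cite{HK,WY}. Doss, Wu, Yang and Zhou \cite{DWYZ} found the rate $(d/N)^{1/4}+N^{-1/(4K-2)}$ for Gaussian mixtures in $\R^d$ by reducing the dimension and then matching moments. Our first two steps follow that plan. Pham, Le, Rinaldo and Ho \cite{PLRH} recently obtained sharp separation exponents, equal to $2K-2$ and $2K-1$ in the worst case, for Gaussian HMMs. In these parametric models a single observation identifies the components. Here all identifying information comes from the dependence.

Growing a space of conditional expectations one observation at a time is the idea behind the identifiability proof of \cite{AHL}; Lemma~\ref{lem:isolate} is a sharp quantitative version. Related conditioning bounds are known for mixtures of products \cite{GJMRS}, and for HMMs with sparse transitions or randomly perturbed parameters \cite{SKLV,BCPV}. Lemma~\ref{lem:pencil} uses the observable operators of \cite{HKZ,AHK}, and our last estimation step uses Lepski's method \cite{Lep}. Extending the filter to complex parameters, as in our lower bounds, is an idea from the study of entropy rates \cite{HM}.

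\subsection{Outline of the paper}

Section~\ref{sec:not} describes the model and states three identifiability lemmas. The estimator is built in Section~\ref{sec:est}, and the minimax theorems are stated in Section~\ref{sec:main}. Section~\ref{sec:disc} discusses what remains open. Proofs are in Section~\ref{sec:proofs}, and the concentration inequalities they use are in the Appendix.

\section{Notations and assumptions}\label{sec:not}

\subsection{Nonparametric hidden Markov model}

Fix $K\ge2$. Let $(X_i)$ be a stationary Markov chain on $\{1,\dots,K\}$ with transition matrix $\Q^\star$ and stationary law $\pi^\star$, a row vector. Given $(X_i)$, the variables $Y_i\in[0,1]^D$ are independent and $Y_i$ has Lebesgue density $f^\star_{X_i}$. We observe $Y_1,\dots,Y_N$.

The symbol $\|\cdot\|$ denotes the $\mathbf L^2$, Euclidean or operator norm, $\one$ is the column vector of ones, and $(\e_k)$ is the canonical basis. For families $\f=(f_1,\dots,f_K)$ and $\f'$, put
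\[
\sep(\f)=\min_{k\ne l}\|f_k-f_l\|,\qquad
d_H(\f,\f')=\max_k\min_l\|f_k-f'_l\|\vee\max_l\min_k\|f_k-f'_l\| .
\]
The Hausdorff distance $d_H$ remains meaningful when densities merge. If $d_H(\f,\f')<\sep(\f)/2$, it equals the usual loss $\max_k\|f_k-f'_k\|$ after relabelling.

\subsection{Approximation spaces}

Let $\cM=\{M_1<M_2<\cdots\}$ with $M_1\ge2$. Let $(\Proj_M)_{M\in\cM}$ be nested subspaces of $\mathbf L^2([0,1]^D)$ containing the constants, with $\dim\Proj_M=M$. Denote by $\Pi_M$ the orthogonal projection on $\Proj_M$, and by $(\varphi_j)_{j\le M}$ an orthonormal basis of it. We assume that, for some $\kappa\ge1$:
\begin{itemize}
\item[\bf{[HB]}] $M_{r+1}\le\kappa M_r$ and $\sum_{j\le M}\varphi_j^2\le\kappa M$. For $r\ge2$, the space $\Proj_{M_r}\ominus\Proj_{M_{r-1}}$ contains at least $M_r/\kappa$ orthonormal functions with disjoint supports, bounded by $\kappa\sqrt{M_r}$.
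\end{itemize}
The wavelet spaces of \cite{CDV} satisfy {\bf[HB]}.

\subsection{Assumptions}

Fix $\beta,R>0$, $L\ge2$ and $0<\delta\le1/(2K)$. Let $0<\eps\le1/8$.
\begin{itemize}
\item[\bf{[HF]}] Each $f_k^\star$ belongs to the set $\mathcal F$ of densities $f\le L$ such that $\|f-\Pi_Mf\|\le RM^{-\beta}$ for all $M\in\cM$.
\item[\bf{[HQ]}] $\Q^\star$ belongs to the set $\mathcal Q(\eps)$ of transition matrices $\Q$ whose singular values are at least $\eps$ and for which all entries of $\Q^{K^2}$ are at least $\delta$.
\end{itemize}
For sufficiently regular wavelets, {\bf[HF]} describes a Besov ball $B^s_{2,\infty}$ with $\beta=s/D$. Every invertible, irreducible and aperiodic matrix satisfies {\bf[HQ]} for some $\delta$ and $\eps$. Under {\bf[HQ]}, $\pi_k^\star\ge\delta$ and the mixing time is bounded in terms of $K$ and $\delta$.

Let $\mathcal P(\eps,\zeta)$ be the set of parameters satisfying {\bf[HF]}, {\bf[HQ]} and $\sep(\f^\star)\ge\zeta$. The value $\zeta=0$ is allowed. Positive constants $c,C$ may change from line to line. They depend on $K,\delta,L,R,\beta$, on the spaces $\Proj_M$, and on the tuning constant $\nu$ of Section~\ref{sec:est}. Unless stated otherwise, they do not depend on $N,\eps,\zeta$.

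\subsection{Identifiability lemmas}

Let $S\subset\mathbf L^2$ be a subspace of dimension at most $K+1$ containing the constants. A function $f\in S$ is \emph{admissible} if $\int f=1$ and $\|f\|\le\sqrt L$. It need not be nonnegative. Given admissible functions $f_1,\dots,f_d$ and $\varphi\in S$, write $\D_\varphi=\diag(\langle\varphi,f_i\rangle)_{i\le d}$.

\begin{lemma}\label{lem:isolate}
Let $f_1,\dots,f_d$ be admissible, and let $P$ be a $d\times d$ transition matrix with singular values at least $\eps'\in(0,1]$. Define a linear map $A$ on each tensor power of $S$ by
\[
A(\phi_1\otimes\cdots\otimes\phi_j)=\D_{\phi_1}P\D_{\phi_2}\cdots P\D_{\phi_j}\one .
\]
Let $I$ be a nonempty proper subset of $\{1,\dots,d\}$ with $\|f_i-f_j\|\ge t>0$ whenever $i\in I$, $j\notin I$. For each $\gamma\in(0,1)$ there is $h\in S^{\otimes(d-1)}$ with
\[
\|Ah-\one_I\|_\infty\le\gamma,\qquad\|h\|\le C(d,L,\gamma)\,t^{-(d-1)}\eps'^{-(d-2)} .
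\]
\end{lemma}

A \emph{model on $S$} is a pair $\vt=(\Q,\f)$ with $\Q\in\mathcal Q(\eps)$ and $K$ admissible functions. We denote by $\pi$ its stationary law. Put $m=2K$, $\ell=2m+1$ and
\[
g_\vt=\sum_{k_1,\dots,k_\ell}\pi_{k_1}\Q(k_1,k_2)\cdots\Q(k_{\ell-1},k_\ell)\,f_{k_1}\otimes\cdots\otimes f_{k_\ell}.
\]
Expectations $\E_\vt$ are defined by the usual multilinear formulas, even if some $f_k$ takes negative values. For $j\le\ell$ and $h\in S^{\otimes j}$, padding $h$ with the constant function gives
\begin{equation}\label{eq:cs}
|\E_\vt h-\E_{\vt'}h|\le\|h\|\,\|g_\vt-g_{\vt'}\| .
\end{equation}
Define $U,V:S^{\otimes m}\to\R^K$ by
\[
(Uh)(k)=\E_\vt\big[h(Y_{-m},\dots,Y_{-1})\mathbf 1_{X_0=k}\big],\qquad
(Vh)(k)=\E_\vt\big[h(Y_1,\dots,Y_m)\mid X_0=k\big].
\]
Thus $V=\Q A$, with $A$ as in Lemma~\ref{lem:isolate} for $P=\Q$. Let $\sigma_-(\vt)$ and $\sigma_+(\vt)$ be the $K$-th singular values of $U$ and $V$, and let $\sigma(\vt)=\sigma_-(\vt)\sigma_+(\vt)$. These numbers are at most $C$.

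\begin{lemma}\label{lem:global}
Let $\vt,\vt'$ be models on $S$, and $\eta=\|g_\vt-g_{\vt'}\|$. Then
\[
\text{\rm(a)}\ \ \sigma_\pm(\vt)\ge c\,(\eps\sep(\f))^{K-1},\qquad\qquad
\text{\rm(b)}\ \ d_H(\f,\f')\le C\big(\eta/\eps^{2K-2}\big)^{1/(2K-1)} .
\]
\end{lemma}

\begin{lemma}\label{lem:pencil}
Let $\vt,\vt',\eta$ be as above, with $\sigma=\sigma(\vt)>0$. Let $a_k$ be the solution of $Ua_k=\e_k$ of minimal norm, and $\Lambda(k,j)=(U'a_k)(j)$, where $U'$ is the map attached to $\vt'$. After relabelling the states of $\vt'$:
\begin{itemize}
\item[\rm(a)] $\max_k\|f_k-f'_k\|\le C\eta/\sigma$;
\item[\rm(b)] if $r=\eta/(\sigma\sep(\f))\le c$, then $\|\Lambda-\Id\|+\|\Q'-\Q\|\le Cr$ and $\sigma_\pm(\vt')\ge c\,\sigma_\pm(\vt)$.
\end{itemize}
\end{lemma}

\section{The estimator}\label{sec:est}

Cut the sample into three consecutive parts, each made of $\lfloor N/(3\ell)\rfloor$ disjoint consecutive windows of length $\ell$. Index each window as $(Y_{-m},\dots,Y_m)$, and let $\hat\E_j$ denote the average over the windows of part $j$. Put
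\[
\cM_N=\{M\in\cM:\ \log^4N\le M\le N/\log^4N\}.
\]
Fix a constant $\nu\ge\nu_0(K,\delta,L,\kappa)$. If $N$ is too small for the construction, take $\hat f_k=1$ and any transition matrix.

\paragraph{[Step 1] A subspace.}
For $1\le a\le K$ and $M\in\cM_N$, let $\hat P_{a,M}$ be the operator on $\Proj_M$ with matrix $(\hat\E_1[\varphi_i(Y_0)\varphi_j(Y_a)])_{i,j\le M}$. Let $\hat M$ be the smallest $M\in\cM_N$ such that
\begin{equation}\label{eq:test}
\|(\Pi_{M'}-\Pi_M)\hat P_{a,M'}(\Pi_{M'}-\Pi_M)\|\le2\nu\sqrt{M'/N}
\end{equation}
for all $a$ and all $M'>M$ in $\cM_N$. Let $\hat S$ be spanned by the constants and the $K$ leading left singular vectors of $[\hat P_{1,\hat M},\dots,\hat P_{K,\hat M}]$.

\paragraph{[Step 2] Least squares.}
Let $\tilde\vt=(\hat\Q,\tilde\f)$ minimize $\|g_\vt\|^2-2\hat\E_2[g_\vt]$ over the models on $\hat S$. This involves fewer than $2K^2$ real variables, whatever $N$ is.

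\paragraph{[Step 3] Correction.}
Put $\tilde\zeta=\sep(\tilde\f)$. If $\tilde\zeta=0$, set $\hat\f=\tilde\f$. Otherwise, let $a_k$ be the solution of $Ua_k=\e_k$ of minimal norm in the model $\tilde\vt$. Let $a_k^{[M]}=a_k\mathbf 1\{|a_k|\le\|a_k\|\sqrt{N/M}\}$. Define $\hat x_{k,0}=0$ and, for $M\in\cM_N$,
\[
\hat x_{k,M}=\sum_{j\le M}\hat\E_3\big[a_k^{[M]}(Y_{-m},\dots,Y_{-1})\varphi_j(Y_0)\big]\varphi_j-\Pi_M\tilde f_k,
\qquad v_{k,M}=\nu\|a_k\|\sqrt{M/N}.
\]
Let $\hat x_k=\hat x_{k,M}$ for the smallest $M\in\{0\}\cup\cM_N$ such that $\|\hat x_{k,M'}-\hat x_{k,M}\|\le3v_{k,M'}$ for all $M'>M$ in $\cM_N$. The estimator $\hat f_k$ is the projection of $\tilde f_k+\hat x_k$ on the ball with centre $\tilde f_k$ and radius $\tilde\zeta$.

\medskip
The procedure uses $K,\delta,\eps,L$. It does not use $\beta$, $R$ or $\zeta$.

\section{Minimax adaptive estimation}\label{sec:main}

Throughout, $0\le\zeta\le\zeta_0$, where $\zeta_0\le1$ is a small positive constant. Put
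\[
\tau=(\eps\zeta)^{K-1},\qquad\zeta_N=(N\eps^{4K-4})^{-\frac1{4K-2}},\qquad\rho_N=N^{-\frac\beta{4\beta+1}} .
\]

\subsection{An error bound for the estimator}

Let $\vt^\circ=(\Q^\star,\f^\circ)$, where $f_k^\circ$ is the projection of $f_k^\star$ on $\hat S$. This is a model on $\hat S$. Write
\[
\eta=\|g_{\tilde\vt}-g_{\vt^\circ}\|,\qquad\sigma^\circ=\sigma(\vt^\circ),\qquad
\mathcal E=\min\big\{(\eta/\eps^{2K-2})^{1/(2K-1)},\ \eta/\sigma^\circ\big\},
\]
where the second term is $+\infty$ if $\sigma^\circ=0$. Let $M^\star\asymp N^{1/(4\beta+1)}$ be the smallest $M\in\cM$ with $R^2M^{-2\beta}\le\nu\sqrt{M/N}$.

\begin{proposition}\label{prop:bound}
There are constants $N_1,C_0$ and $C_2\ge1$ such that the following holds for $N\ge N_1$, uniformly over $\mathcal P(\eps,\zeta)$. Put $\bar\rho=C_0\eps^{-(K-1)/2}\rho_N$. Then $\E\eta^2\le C/N$ and, with probability at least $1-C/N$:
\begin{itemize}
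\item[\rm(a)] $\max_k\|f_k^\star-f_k^\circ\|\le\bar\rho$ and $d_H(\hat\f,\f^\star)\le C(\bar\rho+\mathcal E)$.
\item[\rm(b)] If $\zeta\ge C_2(\bar\rho+\mathcal E)$, then $\sigma^\circ\ge c\tau^2$. Moreover, after one relabelling, for all $M\in\cM_N$ with $M\ge M^\star$,
\[
\max_k\|\hat f_k-f_k^\star\|\le C\Big(\frac\eta{\tau^2}+M^{-\beta}+\frac1\tau\sqrt{\frac MN}\Big),\qquad\|\hat\Q-\Q^\star\|\le\frac{C\eta}{\tau^2\zeta}.
\]
\end{itemize}
\end{proposition}

\subsection{Main results}

The risk of an estimator of the densities is $(\E\,d_H^2)^{1/2}$. The risk of an estimator of the transition matrix is its root mean square error in operator norm, after the best relabelling. Define, with $1/0=+\infty$,
\[
p_N=\min\Big\{\zeta_N,\ \frac1{\sqrt N\tau^2}\Big\},\qquad
q_N=\min\Big\{\rho_N,\ (N\tau^2)^{-\frac\beta{2\beta+1}}\Big\}.
\]

\begin{theorem}[Emission densities]\label{th:main}
For all $N\geq1$, the maximal risk over $\mathcal P(\eps,\zeta)$ of any estimator is at least $c\min\{1,p_N+q_N\}$. That of $\hat\f$ is at most $C\min\{1,p_N+q_N\}$. The constant $c$ is independent of $\eps$, and so is $C$ when $\beta\ge1/2$.
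\end{theorem}

\begin{remark}
Let $\beta\ge1/2$. Then $\rho_N\le\zeta_N$ whenever $\zeta_N\le1$. If $\tau\ge\rho_N$, then $q_N=(N\tau^2)^{-\beta/(2\beta+1)}$. If $\tau<\rho_N$, then $(N\tau^2)^{-\beta/(2\beta+1)}\le N^{-1/2}\tau^{-2}$. These three facts give Theorem~\ref{th:simple}.
\end{remark}

\begin{theorem}[Transition matrix]\label{th:Q}
Let $s_N=\min\{1,\ N^{-1/2}\eps^{-(2K-2)}\zeta^{-(2K-1)}\}$.
\begin{itemize}
\item[\rm(a)] The maximal risk over $\mathcal P(\eps,\zeta)$ of any estimator is at least $c\,s_N$. If $\zeta\le c\rho_N$, it is at least $c$.
\item[\rm(b)] The maximal risk of $\hat\Q$ is at most $Cs_N$ if $\beta\ge1/2$. The same holds for any $\beta$ if $\zeta\ge C\eps^{-(K-1)/2}\rho_N$.
\end{itemize}
\end{theorem}

For fixed $\eps$ and $\beta<1/(4K-6)$, we have $\rho_N\gg\zeta_N$. The risk for $\Q^\star$ then drops from a constant to a negative power of $N$ as $\zeta$ crosses a constant multiple of $\rho_N$. Taking $\eps$ and $\zeta$ fixed in the two theorems gives the following.

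\begin{corollary}\label{cor:fixed}
Let $\Q^\star$ be irreducible, aperiodic and invertible, and let $f_1^\star,\dots,f_K^\star\in\mathcal F$ be distinct. If $\delta$ and $\eps$ are small enough, then, up to relabelling,
\[
\E\max_k\|\hat f_k-f_k^\star\|^2=O\big(N^{-\frac{2\beta}{2\beta+1}}\big),\qquad\E\|\hat\Q-\Q^\star\|^2=O(N^{-1}).
\]
\end{corollary}

For fixed $\eps$ and $\zeta=0$, Theorem~\ref{th:main} gives the rate $N^{-1/(4K-2)}+\rho_N$. Its dependence on $K$ is due to a negligible set of chains.

\begin{theorem}[Typical chains]\label{th:generic}
Let $K\ge6$. For Lebesgue almost every transition matrix $\Q_0$ and every small enough neighbourhood $\mathcal V$ of $\Q_0$, the minimax risk for the densities over $\mathcal V\times\mathcal F^K$ is of order
\[
N^{-1/10}+N^{-\frac\beta{4\beta+1}} .
\]
It is attained by $\hat\f$, run with any $\delta,\eps$ such that $\mathcal V\subset\mathcal Q(\eps)$. The constants may depend on $\Q_0,\mathcal V,\delta,\eps$.
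\end{theorem}

\section{Discussion}\label{sec:disc}

Linear independence of the emission densities is not needed for the usual rate. What it buys is a better dependence on the separation. The effective sample size is $N(\eps\zeta)^{2K-2}$ in the worst case, which occurs when the densities lie close to a line.

Several questions remain. For $\beta<1/2$, we have not determined the sharp dependence on $\eps$. We have not optimized the dependence of the constants on $K$ and $\delta$, and the estimator needs a lower bound on $\eps$. Finally, it would be interesting to classify the exponents that occur between the typical value $1/10$ and the worst value $1/(4K-2)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:isolate}}

Here constants depend on $d,L,\gamma$. Put $u=\gamma t/(2d)$, so that $u\le\sqrt L$. Call a subspace $B\subset\R^d$, with orthogonal projection $\Pi_B$, \emph{stable} if $\|(\Id-\Pi_B)\D_\varphi\Pi_B\|\le u$ for all unit $\varphi\in S$. We first construct a stable subspace $B\ni\one$ such that
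\begin{equation}\label{eq:cost}
\text{each }x\in B\text{ equals }Ah\text{ for some }h\in S^{\otimes(d-1)}\text{ with }\|h\|\le Cu^{-(d-1)}\eps'^{-(d-2)}\|x\| .
\end{equation}
We use the identity $A(\varphi\otimes h)=\D_\varphi PAh$. Padding $h$ on the right with the constant function changes neither $Ah$ nor $\|h\|$.

Suppose that $j\le d-2$, that $B_j\ni\one$ has dimension $j+1$, and that each $x\in B_j$ equals $PAh_x$ with $h_x\in S^{\otimes j}$ and $\|h_x\|\le C(\eps'u)^{-j}\|x\|$. This holds for $B_0=\R\one$, with $Ah=h\one$ for scalar $h$. If $B_j$ is stable, take $B=B_j$. Since $x=A(1\otimes h_x)$, \eqref{eq:cost} holds.

Otherwise there are unit vectors $\varphi\in S$ and $x_0\in B_j$ such that $\D_\varphi x_0$ is at distance more than $u$ from $B_j$. Let $B'=B_j\oplus\R\D_\varphi x_0$. An element $y=x+b\D_\varphi x_0$ of $B'$ has $|b|\le\|y\|/u$ and $\|x\|\le C\|y\|/u$. Hence
\[
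y=A(1\otimes h_x+b\,\varphi\otimes h_{x_0}),\qquad\|1\otimes h_x+b\,\varphi\otimes h_{x_0}\|\le Cu^{-1}(\eps'u)^{-j}\|y\| .
\]
If $j=d-2$, then $B=B'=\R^d$ is stable and satisfies \eqref{eq:cost}. If not, $B_{j+1}=PB'$ contains $P\one=\one$ and satisfies the induction hypothesis, because $\|P^{-1}\|\le1/\eps'$. This completes the construction.

Since $\D_\varphi$ is symmetric, stability gives $\|\D_\varphi\Pi_B-\Pi_B\D_\varphi\|\le2u$. The $(i,j)$ entry of this commutator is $\langle\varphi,f_i-f_j\rangle\Pi_B(i,j)$. Therefore $|\Pi_B(i,j)|\le2u/t$ when exactly one of $i,j$ lies in $I$. The rows of $\Pi_B$ sum to one, because $\one\in B$. It follows that $\|\Pi_B\one_I-\one_I\|_\infty\le2du/t=\gamma$. Apply \eqref{eq:cost} to $x=\Pi_B\one_I$.\qed

\subsection{Proof of Lemma~\ref{lem:global}}

(a) We may assume $t=\sep(\f)>0$. Apply Lemma~\ref{lem:isolate} with $d=K$, $I=\{k\}$ and $\gamma=1/(2K)$, to get functions $h_k$. The matrix with columns $Ah_k$ is within $1/2$ of $\Id$ in operator norm. So $A$ has a right inverse of norm at most $Ct^{-(K-1)}\eps^{-(K-2)}$, and $V=\Q A$ gives the bound on $\sigma_+$.

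The reversed chain has transition matrix $\diag(\pi)^{-1}\Q^\top\diag(\pi)$, with singular values at least $\delta\eps$. Up to the order of the variables, $U$ is $\diag(\pi)$ times the map $V$ of that chain. This gives the bound on $\sigma_-$.

(b) By symmetry, suppose that some $f_k$ is at distance at least $t>0$ from every $f'_l$. Let $I$ be the set of $j$ such that $f_j$ can be reached from $f_k$ through members of $\f$, in steps shorter than $t/K$. These $f_j$ are within $(K-1)t/K$ of $f_k$. So they are at distance at least $t/K$ from all the $f'_l$, as well as from the other members of $\f$.

Apply Lemma~\ref{lem:isolate} to the $d=2K$ functions $(\f,\f')$, with the block diagonal matrix $P=\Q\oplus\Q'$ and $\gamma=\delta/4$. Then $\E_\vt h=(\pi,0)Ah\ge3\delta/4$ and $\E_{\vt'}h=(0,\pi')Ah\le\delta/4$. By \eqref{eq:cs},
\[
\delta/2\le\eta\|h\|\le C\eta\,t^{-(2K-1)}\eps^{-(2K-2)}.\qed
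\]

\subsection{Proof of Lemma~\ref{lem:pencil}}

Primes refer to $\vt'$. Part (a) is trivial if $\eta/\sigma>c$, and the hypothesis of (b) makes $\eta/\sigma$ small. So assume $\eta/\sigma\le c$. We have $\|a_k\|\le1/\sigma_-$. Choose $b_l$ with $Vb_l=\e_l$ and $\|b_l\|\le1/\sigma_+$, and put $\Gamma(j,l)=(V'b_l)(j)$. The Markov property and \eqref{eq:cs}, applied to $a_k\otimes\varphi\otimes b_l$, give
\[
\|\Lambda\D'_\varphi\Gamma-\D_\varphi\|\le K\eta\|\varphi\|/\sigma\qquad(\varphi\in S).
\]
The case $\varphi=1$ shows that $\|\Lambda\Gamma-\Id\|\le K\eta/\sigma$, so $\Lambda$ and $\Gamma$ are invertible. Multiplying on the right by $(\Lambda\Gamma)^{-1}$ yields
\begin{equation}\label{eq:similar}
\|\Lambda\D'_\varphi\Lambda^{-1}-\D_\varphi\|\le C\eta\|\varphi\|/\sigma .
\end{equation}

(a) There is a unit $\varphi\in S$ with $|\langle\varphi,f_k-f'_j\rangle|\ge c\|f_k-f'_j\|$ for all $k,j$. Indeed, a uniformly random unit vector has this property with positive probability when $c$ is small. By Gershgorin's theorem, a connected union of $p$ Gershgorin discs that is disjoint from the others contains exactly $p$ eigenvalues. So \eqref{eq:similar} matches the numbers $\langle\varphi,f'_j\rangle$ one to one with the numbers $\langle\varphi,f_k\rangle$, within $C\eta/\sigma$. This proves (a).

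(b) By (a), $\|f_k-f'_j\|\ge\sep(\f)/2$ for $k\ne j$. Apply \eqref{eq:similar} to the column $\Lambda\e_j$, take the $k$-th coordinate, and maximize over unit $\varphi$:
\[
\|f_k-f'_j\|\,|\Lambda(k,j)|\le C(\eta/\sigma)\|\Lambda\e_j\| .
\]
As $r$ is small, this gives $|\Lambda(k,j)|\le Cr|\Lambda(j,j)|$ for $k\ne j$. Moreover, $\sum_j\Lambda(k,j)=\E_{\vt'}a_k$ differs from $\E_\vt a_k=1$ by at most $\eta/\sigma_-\le Cr$. Hence $\max_j|\Lambda(j,j)|\le2$ and $\|\Lambda-\Id\|\le Cr$. Then also $\|\Gamma-\Id\|\le Cr$. The images $U'a_k$ and $V'b_l$ are thus close to the canonical basis, which gives $\sigma_\pm(\vt')\ge c\sigma_\pm(\vt)$.

Finally, put $\bar b_l=\sum_i\Q(i,l)b_i$. Since $Ab_i=\Q^{-1}\e_i$, we have $A\bar b_l=\e_l$. Let $\bar\Gamma$ have columns $A'\bar b_l$. Applying \eqref{eq:cs} to $a_k\otimes\bar b_l$ gives $\|\Lambda\bar\Gamma-\Id\|\le C\eta/\sigma$, so $\|\bar\Gamma-\Id\|\le Cr$. From $V'=\Q'A'$ we get $\Q'\bar\Gamma=\Gamma\Q$. Therefore $\|\Q'-\Q\|\le Cr$.\qed

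\subsection{Proof of Proposition~\ref{prop:bound}}

Take $N_1$ so large that $M^\star\in\cM_N$. Given the earlier parts of the sample, the law of the next part has density at most $1/\delta$ with respect to its stationary law, because $\pi_k^\star\ge\delta$. So Lemma~\ref{lem:conc} applies to functions built from earlier parts, at the price of a factor $1/\delta$.

\subsubsection{The subspace}

Let $\Q\in\mathcal Q(\eps)$. Its largest singular value is at least $1$, so $|\det\Q|\ge\eps^{K-1}$. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
\Id=\sum_{a=1}^Kc_a\Q^a,\qquad|c_a|\le C\eps^{-(K-1)} .
\end{equation}
Define the operators $P_a=\sum_{k,l}\pi^\star_k(\Q^\star)^a(k,l)f_k^\star\otimes f_l^\star$. Then $\sum_ac_aP_a=\sum_k\pi_k^\star f_k^\star\otimes f_k^\star$. Hence, for every orthogonal projection $\Pi$,
\begin{equation}\label{eq:lag}
\max_a\|\Pi P_a\Pi\|\le\max_k\|\Pi f_k^\star\|^2\le C\eps^{-(K-1)}\max_a\|\Pi P_a\Pi\| .
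\end{equation}

Apply Lemma~\ref{lem:conc}(b) to the matrix $(\varphi_i(y_0)\varphi_j(y_a))_{i,j\le M}$. It has $w=1$ and norm at most $\kappa M\le\kappa\sqrt{NM}/\log^2N$. With probability at least $1-C/N$,
\[
\|\hat P_{a,M}-\Pi_MP_a\Pi_M\|\le\nu\sqrt{M/N}\qquad\text{for all }a\le K,\ M\in\cM_N .
\]
We work on this event. By the first inequality in \eqref{eq:lag}, $M^\star$ satisfies \eqref{eq:test}, so $\hat M\le M^\star$.

For $\Pi=\Pi_{M^\star}-\Pi_{\hat M}$, \eqref{eq:test} gives $\|\Pi P_a\Pi\|\le3\nu\sqrt{M^\star/N}$. Next, the matrix $[\hat P_{1,\hat M},\dots,\hat P_{K,\hat M}]$ is within $\nu\sqrt{K\hat M/N}$ of a matrix of rank at most $K$, so its $(K+1)$-th singular value is at most that. Thus $\|\Pi P_a\Pi\|\le C\sqrt{M^\star/N}$ also for $\Pi=\Pi_{\hat M}-\Pi_{\hat S}$. Apply \eqref{eq:lag} to these two projections and add the bias $R(M^\star)^{-\beta}$. This gives $\|f_k^\star-f_k^\circ\|\le\bar\rho$.

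\subsubsection{The least squares fit}

Let $\hat g=\sum_h\hat\E_2[h]\,h$, where $h$ runs over an orthonormal basis of $\hat S^{\otimes\ell}$. Step 2 minimizes $\|g_\vt-\hat g\|$, so $\eta\le2\|\hat g-g_{\vt^\circ}\|$. The coefficients of $g_{\vt^\circ}$ are the true stationary expectations of the basis functions. There are at most $(K+1)^\ell$ of them, so Lemma~\ref{lem:conc}(a) gives $\E\eta^2\le C/N$. By Lemmas~\ref{lem:global}(b) and~\ref{lem:pencil}(a),
\begin{equation}\label{eq:pilot}
d_H(\tilde\f,\f^\circ)\le C\mathcal E .
\end{equation}

\subsubsection{The correction}

Suppose $\tilde\zeta>0$. Define
\[
\Lambda(k,j)=\E_{\vt^\circ}[a_k\mathbf 1_{X_0=j}],\qquad T_k=\sum_j\Lambda(k,j)f_j^\star,\qquad x_k=T_k-\tilde f_k .
\]
Under the true stationary law, $\E[a_k(Y_{-m},\dots,Y_{-1})\varphi(Y_0)]=\langle\varphi,T_k\rangle$ for all $\varphi\in\mathbf L^2$. Truncating $a_k$ changes this by at most
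\[
\sqrt L\,\|\varphi\|\,\E|a_k-a_k^{[M]}|\le L^{m+1/2}\|\varphi\|\,\|a_k\|\sqrt{M/N}.
\]
Apply Lemma~\ref{lem:conc}(b) to the vector $(a_k^{[M]}\varphi_j(y_0))_{j\le M}$, completed by zero columns. We may take $w=\|a_k\|$, since its norm is at most $w\sqrt{\kappa N}$ and $M\ge\log^4N$. With probability at least $1-C/N$, we get $\|\hat x_{k,M}-\Pi_Mx_k\|\le v_{k,M}$ for all $k$ and all $M\in\{0\}\cup\cM_N$. Here $\Pi_0=0$ and $v_{k,0}=0$. On this event,
\begin{equation}\label{eq:lepski}
\|\hat x_k-x_k\|\le5\min_{M\in\{0\}\cup\cM_N}\big\{\|x_k-\Pi_Mx_k\|+v_{k,M}\big\}.
\end{equation}
To see this, fix $M$ and put $b=\|x_k-\Pi_Mx_k\|$. Let $M'\ge M$ be the smallest index such that $b\le v_{k,M''}$ for all $M''>M'$. Then $M'$ passes the test of Step 3, and $v_{k,M'}\le\max(b,v_{k,M})$. So the selected index is at most $M'$, and $\|\hat x_k-x_k\|\le3v_{k,M'}+v_{k,M'}+b$.

\subsubsection{End of the proof}

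Let $C_1$ be a large constant. If $\tilde\zeta\le C_1\mathcal E$, then (a) follows from \eqref{eq:pilot} and $\|\hat f_k-\tilde f_k\|\le\tilde\zeta$.

Suppose $\tilde\zeta>C_1\mathcal E$. By \eqref{eq:pilot}, each of the $K$ disjoint balls of radius $\tilde\zeta/4$ around the $\tilde f_k$ contains exactly one $f_j^\circ$. So $\sep(\f^\circ)\ge\tilde\zeta/2$, and $\sigma^\circ\ge c(\eps\tilde\zeta)^{2K-2}$ by Lemma~\ref{lem:global}(a). We claim that $\eta/\sigma^\circ\le C\mathcal E$. This is clear if the second term attains the minimum defining $\mathcal E$. Otherwise $\eta/\sigma^\circ\le C\mathcal E^{2K-1}/\tilde\zeta^{2K-2}\le C\mathcal E$.

Hence $r=\eta/(\sigma^\circ\tilde\zeta)\le C/C_1$ is small. Lemma~\ref{lem:pencil} for the pair $(\vt^\circ,\tilde\vt)$ gives $\sigma(\tilde\vt)\ge c\sigma^\circ$. We may then apply it to the pair $(\tilde\vt,\vt^\circ)$. After relabelling,
\[
\|\tilde f_k-f_k^\circ\|\le C\eta/\sigma^\circ,\qquad\|\Lambda-\Id\|+\|\hat\Q-\Q^\star\|\le Cr .
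\]
For $\varphi\in\hat S$ we have $\langle\varphi,T_k\rangle=\E_{\vt^\circ}[a_k\otimes\varphi]$ and $\langle\varphi,\tilde f_k\rangle=\E_{\tilde\vt}[a_k\otimes\varphi]$. So $\|\Pi_{\hat S}T_k-\tilde f_k\|\le\eta\|a_k\|\le C\eta/\sigma^\circ$. The component of $T_k-f_k^\star$ orthogonal to $\hat S$ is $\sum_j(\Lambda-\Id)(k,j)(f_j^\star-f_j^\circ)$. Therefore
\begin{equation}\label{eq:target}
\|T_k-f_k^\star\|\le C\eta/\sigma^\circ+Cr\bar\rho=C\frac\eta{\sigma^\circ}\Big(1+\frac{\bar\rho}{\tilde\zeta}\Big).
\end{equation}
In particular $\|x_k\|\le C(\mathcal E+\bar\rho)$. Taking $M=0$ in \eqref{eq:lepski} gives $\|\hat f_k-\tilde f_k\|\le\|\hat x_k\|\le6\|x_k\|$, which proves (a).

Now assume $\zeta\ge C_2(\bar\rho+\mathcal E)$ with $C_2$ large. Then $\sep(\f^\circ)$ and $\tilde\zeta$ are at least $\zeta/2$, and $\tilde\zeta>C_1\mathcal E$, so the preceding argument applies. Lemma~\ref{lem:global}(a) gives $\sigma^\circ\ge c\tau^2$ and $\|a_k\|\le C/\tau$. The bound on $\hat\Q$ follows, and \eqref{eq:target} gives $\|T_k-f_k^\star\|\le C\eta/\tau^2$.

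For $M\ge M^\star\ge\hat M$ we have $\tilde f_k\in\Proj_M$, so $\|x_k-\Pi_Mx_k\|=\|T_k-\Pi_MT_k\|\le CM^{-\beta}$. By \eqref{eq:lepski}, $\tilde f_k+\hat x_k$ satisfies the bound in (b). Since $\|f_k^\star-\tilde f_k\|\le\zeta/2\le\tilde\zeta$, the final projection can only reduce the distance to $f_k^\star$.\qed

\subsection{Proof of the upper bounds in Theorems~\ref{th:main} and~\ref{th:Q}}

The losses are bounded. We may therefore assume $N\ge N_1$ and $\zeta_N\le1$, since otherwise $p_N\ge c$ and $s_N\ge c$. The exceptional event of Proposition~\ref{prop:bound} contributes at most $CN^{-1/2}$ to the risks, which is negligible. Put
\[
\bar\eta=\eta+N^{-1/2},\qquad\bar\zeta=(\bar\eta/\eps^{2K-2})^{1/(2K-1)},\qquad
\bar p=\min\{\bar\zeta,\ \bar\eta/\tau^2\}.
\]
Then $\bar\zeta\ge\max(\mathcal E,\zeta_N)$ and $\bar\eta/\tau^2=\bar\zeta^{2K-1}/\zeta^{2K-2}$. By Jensen's inequality, $\E\bar p^2\le Cp_N^2$. If $\beta\ge1/2$, then $\rho_N\le N^{-1/6}$, and so
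\begin{equation}\label{eq:smooth}
\bar\rho\le C_0\eps^{(K-1)/6}(N\eps^{4K-4})^{-1/6}\le C_0\zeta_N\le C_0\bar\zeta .
\end{equation}
We show that $d_H(\hat\f,\f^\star)\le C(\bar p+q_N)$, allowing $C$ to depend on $\eps$ only if $\beta<1/2$.

\emph{Case 1: $\zeta<C_2(\bar\rho+\bar\zeta)$.} The error is at most $C(\bar\rho+\bar\zeta)$ by Proposition~\ref{prop:bound}(a). If $\bar\rho\le C_0\bar\zeta$, then $\zeta\le C\bar\zeta$, so $\bar\zeta\le C\bar p$ and we are done. Otherwise $\beta<1/2$, by \eqref{eq:smooth}. Then $\tau\le\zeta\le C\rho_N$, so $q_N\ge c\rho_N$, and the error is at most $C\rho_N\le Cq_N$.

\emph{Case 2: $\zeta\ge C_2(\bar\rho+\bar\zeta)$.} Here $\bar p=\bar\eta/\tau^2$ and Proposition~\ref{prop:bound}(b) applies.
\begin{itemize}
\item If $\tau\ge\rho_N$, choose $M\ge M^\star$ of order $(N\tau^2)^{1/(2\beta+1)}$. It lies in $\cM_N$ if $N_1$ is large, and it gives the error $C(\bar p+q_N)$.
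\item If $\tau<\rho_N$, then $q_N=\rho_N$. For $\beta<1/2$, use Proposition~\ref{prop:bound}(a) and $\mathcal E\le C\eta/\tau^2$. For $\beta\ge1/2$, choose $M=M^\star$. Then $\sqrt{M^\star}\le C/\rho_N\le C/\tau$, so $\tau^{-1}\sqrt{M^\star/N}\le C\bar p$.
\end{itemize}
This proves the upper bound in Theorem~\ref{th:main}.

In Case 2, $\|\hat\Q-\Q^\star\|\le C(\bar\zeta/\zeta)^{2K-1}$. Under either hypothesis of Theorem~\ref{th:Q}(b), Case 1 implies $\zeta\le C\bar\zeta$, and the same bound holds trivially. Taking second moments proves Theorem~\ref{th:Q}(b).

For Corollary~\ref{cor:fixed}, Case 1 has probability $O(1/N)$ by Markov's inequality, and Case 2 provides a common relabelling.\qed

\subsection{Proof of the lower bounds in Theorems~\ref{th:main} and~\ref{th:Q}}\label{sec:lower}

We use Le Cam's and Fano's inequalities in their standard forms \cite[Chapter 2]{Tsy}.

\subsubsection{A bound on Kullback--Leibler divergences}

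Let $\Q$ be a transition matrix with positive entries and stationary law $\pi$. Let $\Theta,J,\Xi$ be real matrices, and $\psi_0,\psi$ bounded functions. Define
\[
W(y)=\Id+z\psi_0(y)(\Theta+tJ)+w\psi(y)\Xi,\qquad
P_j=\pi W(y_1)\Q W(y_2)\cdots\Q W(y_j)\one .
\]
This is a polynomial in $(z,t,w)$. When $\Q=\Q_\lambda:=\lambda\Id+(1-\lambda)\one\pi$, we regard $\lambda$ as a fourth variable. Let $P_j^0$ be the value of $P_j$ at $t=w=0$.

\begin{lemma}\label{lem:KL}
Suppose that, for all $j$ and $y_1,\dots,y_j$, every monomial of $P_j-P_j^0$ is divisible by one of the monomials $\mu_1,\dots,\mu_r$. Let $z,t,w$ be real and small enough, and $0<\lambda\le1/4$. If $(P_j)$ and $(P_j^0)$ are the marginal densities of two processes, then
\[
\mathrm{KL}(P_N,P_N^0)\le CN\Big(\sum_i|\mu_i|\Big)^2 .
\]
The constants depend on the matrices, on the monomials and on bounds for $\psi_0,\psi$, but not on $N$ or $\lambda$.
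\end{lemma}

\begin{proof}
There is $\gamma\in(0,1]$ such that $\|x\Q\|_1\le(1-\gamma)\|x\|_1$ for complex row vectors with $x\one=0$. For $\Q_\lambda$ we have $x\Q_\lambda=\lambda x$, so $\gamma=1/2$ works for all complex $|\lambda|\le1/2$. On a small complex polydisc in $(z,t,w)$, we have $\|x(W(y)-\Id)\|_1\le\gamma\|x\|_1/12$ for all $x$ and $y$.

Define $\alpha_1=\pi$, $\alpha_j'=\alpha_jW(y_j)/(\alpha_jW(y_j)\one)$ and $\alpha_{j+1}=\alpha_j'\Q$. If $\alpha_j\one=1$ and $\|\alpha_j-\pi\|_1\le1$, then $|\alpha_jW(y_j)\one-1|\le1/6$ and $\|\alpha'_j-\alpha_j\|_1\le\gamma$. Hence $\|\alpha_{j+1}-\pi\|_1\le(1-\gamma)(1+\gamma)\le1$. By induction, $P_j/P_{j-1}=\alpha_jW(y_j)\one$ is holomorphic and within $1/6$ of $1$, on a polydisc that depends neither on $j$ nor on the $y_i$.

Now
\[
\frac{P_j}{P_{j-1}}-\frac{P_j^0}{P_{j-1}^0}=\frac{(P_j-P_j^0)P_{j-1}^0-P_j^0(P_{j-1}-P_{j-1}^0)}{P_{j-1}P_{j-1}^0}.
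\]
The denominator equals $1$ at the origin. So every monomial in the Taylor series of this difference is divisible by some $\mu_i$. By Cauchy's estimates, the difference is at most $C\sum_i|\mu_i|$ on the polydisc with half the radii. Conclude by the chain rule, bounding each conditional divergence by the $\chi^2$ divergence.
\end{proof}

\subsubsection{Two families of models}\label{sec:families}

Fix $\psi_0\in\Proj_{M_1}$ with $\int\psi_0=0$ and $\|\psi_0\|=1$. Let $\Theta=\diag(\theta)$, where $\theta$ has distinct entries.

\emph{First family} ($\Xi=0$). For small $t$, write $\Theta+tJ=G_t\diag(\theta(t))G_t^{-1}$, with $G_t$ real and analytic in $t$, and $G_0=\Id$. Rescale the columns of $G_t$ so that $G_t\one=\one$. Then $G_t^{-1}\Q G_t$ is a transition matrix for small $t$, with stationary law $\pi_t=\pi G_t$. The HMM with this matrix and with emission densities $1+z\theta_k(t)\psi_0$ has marginal densities $P_j$. These emission densities lie in $\mathcal F$ for small $z$.

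We have $\theta_k'(0)=J(k,k)$. So if $J$ has a nonzero diagonal entry, the families with parameters $t$ and $0$ are at Hausdorff distance at least $czt$, for small $t\ge0$.

\emph{Second family} ($J=0$). Let $\Xi=\diag(\xi)$ with $\xi\ne0$. For $M\in\cM\setminus\{M_1\}$, let $\psi_1,\dots,\psi_n$, with $n\ge M/\kappa$, be the functions in {\bf[HB]}. For $\omega\in\{\pm1\}^n$ put $\psi_\omega=n^{-1/2}\sum_i\omega_i\psi_i$. This function has unit norm, is bounded by $\kappa^{3/2}$, and is orthogonal to $1$ and $\psi_0$. The emission densities
\[
1+z\theta_k\psi_0+w\xi_k\psi_\omega
\]
lie in $\mathcal F$ if $z$ is small and $w\le cM^{-\beta}$. With transition matrix $\Q$, they give the marginal densities $P_j$ for $\psi=\psi_\omega$.

For large $M$, the Varshamov--Gilbert bound provides $e^{cM}$ sign vectors with $|\langle\psi_\omega,\psi_{\omega'}\rangle|\le1/2$ pairwise. The corresponding families are at Hausdorff distance at least $cw$ from each other. By Fano's inequality, the minimax risk over these models is at least $cw$, provided that $\mathrm{KL}(P_N,P_N^0)\le c'M$ for all $\omega$, with $c'$ small.

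\subsubsection{The least favourable chains}

Take $\pi$ uniform, $\Q=\Q_\lambda$ with $\lambda=2\eps$, and $\theta_k=k$. Choose $\xi\neq0$ with $\sum_k\xi_k\theta_k^j=0$ for $0\le j\le K-2$. Expand each factor $\Q_\lambda$ in $P_j$ as $\lambda\Id+(1-\lambda)\one\pi$. Then $P_j$ is a sum over partitions of $\{1,\dots,j\}$ into intervals. Up to powers of $1-\lambda$, each term is a product over the intervals $B$ of
\begin{equation}\label{eq:block}
\lambda^{|B|-1}\,\pi\prod_{i\in B}W(y_i)\,\one .
\end{equation}

\emph{The term $p_N$.} Use the first family with $J=\xi\xi^\top$. We have $\pi\Theta^iJ=0$ and $J\Theta^i\one=0$ for $i\le K-2$. So $\pi(\Theta+tJ)^i\one$ does not depend on $t$ for $i\le2K-2$. By \eqref{eq:block}, $P_j-P_j^0$ is divisible by $tz^{2K-1}\lambda^{2K-2}$. Lemma~\ref{lem:KL} gives
\[
\mathrm{KL}(P_N,P_N^0)\le Ct^2(z/\zeta_N)^{4K-2}.
\]
The transition matrix of the model is $\lambda\Id+(1-\lambda)\one\pi_t$. For small $t$ its entries are at least $1/(2K)$, and its inverse $\lambda^{-1}(\Id-(1-\lambda)\one\pi_t)$ has norm at most $2/\lambda$. So it lies in $\mathcal Q(\eps)$. The separation of the densities is at least $z/2$.

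The mean $\sum_k\pi_t(k)\theta_k(t)$ is constant in $t$, while $\sum_k\pi_k\theta'_k(0)>0$. Hence $\pi_t$ has nonzero derivative at $0$. Since $\Q_\lambda$ is invariant under relabelling, the two transition matrices are at distance at least $ct$ under every relabelling.

Choose $z=\max\{2\zeta,\min(\zeta_N,\zeta_0)\}$ and $t=c\min\{1,(\zeta_N/z)^{2K-1}\}$. Le Cam's inequality gives the lower bound $czt\ge c\min\{1,p_N\}$ for the densities, and $ct\ge cs_N$ for the transition matrix.

\emph{The term $q_N$.} We may assume that $N$ is large, since otherwise $p_N\ge c$. Use the second family with $z=2\zeta$, so that the separation is at least $\zeta$. In \eqref{eq:block}, a nonzero term with exactly one factor $\Xi$ has at least $K-1$ factors $\Theta$. It is thus divisible by $wz^{K-1}\lambda^{K-1}$. A term with at least two factors $\Xi$ is divisible by $w^2\lambda$. So
\[
\mathrm{KL}(P_N,P_N^0)\le CN(w\tau+w^2)^2 .
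\]
Take $M\asymp q_N^{-1/\beta}$ and $w=cq_N$. The definition of $q_N$ says that $Nq_N^2\tau^2$ and $Nq_N^4$ are both at most $q_N^{-1/\beta}$. Fano's inequality gives the lower bound $cq_N$. This completes the proof of Theorem~\ref{th:main}.

\subsubsection{The threshold $\rho_N$ for the transition matrix}

Let $\pi$ be uniform, $\lambda\in\{1/4,1/2\}$ and $\xi_k=k-(K+1)/2$. Take $M\asymp N^{1/(4\beta+1)}$ and $w=c\rho_N$. The model with matrix $\Q_\lambda$ and emission densities $1+w\xi_k\psi_\omega$ lies in $\mathcal P(\eps,\zeta)$ for $\zeta\le w$. Let $P_\omega$ be the density of its $N$ observations.

Let $X,X'$ be independent copies of the hidden chain, and $b=\langle\psi_\omega,\psi_{\omega'}\rangle$. By \eqref{eq:hoeff}, applied to the chain $(X,X')$,
\[
\int P_\omega P_{\omega'}=\E\prod_{i=1}^N\big(1+w^2b\,\xi_{X_i}\xi_{X'_i}\big)\le\E\exp\Big(w^2b\sum_i\xi_{X_i}\xi_{X_i'}\Big)\le\exp(CNw^4b^2).
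\]
For independent uniform $\omega,\omega'$, the variable $b$ is the mean of $n$ independent signs. So the right side has expectation at most $(1-2CNw^4/n)^{-1/2}$, which is arbitrarily close to $1$ when $c$ is small.

Thus, for both values of $\lambda$, the uniform mixture of the $P_\omega$ is within $1/4$ in total variation of the uniform law. The matrices $\Q_{1/4}$ and $\Q_{1/2}$ are distinct and invariant under relabelling. Le Cam's inequality for these two mixtures completes the proof of Theorem~\ref{th:Q}(a).\qed

\subsection{Proof of Theorem~\ref{th:generic}}

In this proof, constants may depend on $\Q_0,\mathcal V,\eps$.

\subsubsection{Two generic properties}

Almost every transition matrix has positive entries and distinct nonzero eigenvalues. Let $v_0=\one,v_1,\dots,v_{K-1}\in\mathbb C^K$ be its right eigenvectors, and $w_0=\pi,w_1,\dots,w_{K-1}$ the dual basis of row vectors. Write $\circ$ for the entrywise product. We claim that almost every transition matrix satisfies:
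\begin{itemize}
\item[\bf(G1)] For $j\ge1$ and nonempty $I\subset\{1,\dots,K-1\}\setminus\{j\}$, the matrix $(w_j(v_i\circ v_l))_{i,l\in I}$ is invertible.
\item[\bf(G2)] For distinct $j,j'\ge1$ and $k\ne l$, the five vectors $w_j^\top$, $w_{j'}^\top$, $\pi^\top\!\circ v_j$, $\pi^\top\!\circ v_{j'}$, $\e_k-\e_l$ are linearly independent.
\end{itemize}
Each of these finitely many conditions is Zariski open in the basis, and invariant under rescaling of $v_1,\dots,v_{K-1}$. It suffices to exhibit, for each one, a complex basis that satisfies it. Indeed, the bases with $v_0=\one$ form an irreducible variety of dimension $K(K-1)$, so the violating bases then have smaller dimension. Choosing eigenvalues adds $K-1$ dimensions, and rescaling removes $K-1$. The violating matrices therefore lie in a proper algebraic subset of the complex affine space $\{\Q\one=\one\}$, which has dimension $K(K-1)$. The real points of such a subset form a null set.

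For {\bf(G1)}, take a row vector $w$ with nonzero entries and $w\one=0$. The bilinear form $(x,y)\mapsto w(x\circ y)$ is nondegenerate on $\mathbb C^K$, and its restriction to $\ker w$ has radical $\mathbb C\one$. Let $(v_i)_{i\ne0,j}$ be an orthonormal basis, for this form, of a complement of $\mathbb C\one$ in $\ker w$. Choose $v_j$ with $wv_j=1$. Then $w_j=w$ and the matrix in {\bf(G1)} is the identity.

For {\bf(G2)}, since $K\ge6$, there are real orthonormal vectors $a,a',b,b'$ orthogonal to $\one$ and $\e_k-\e_l$. Let $\pi$ be uniform, $v_j=a$, $v_{j'}=a'$, $w_j^\top=a+b$ and $w_{j'}^\top=a'+b'$. Let the remaining $v_i$ span the common kernel of $\pi,w_j,w_{j'}$. This basis satisfies {\bf(G2)}.

Time reversal is a diffeomorphism of the set of positive transition matrices. So we may assume that $\Q_0$ satisfies {\bf(G1)} and {\bf(G2)}, and that its reversal satisfies {\bf(G1)}.

\subsubsection{Upper bound}

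Let $\theta\in\R^K$ be nonconstant and $\Theta=\diag(\theta)$. We first show that, for $\Q=\Q_0$, the vectors
\begin{equation}\label{eq:span}
\one,\qquad\Q^a\theta,\qquad\Q^a\Theta\Q^b\theta\qquad(1\le a,b\le K)
\end{equation}
span the whole space. The complex span of $\Q,\dots,\Q^K$ contains all the projectors $v_iw_i$. Let $I=\{i\ge1:w_i\theta\ne0\}$, which is nonempty. The span of \eqref{eq:span} contains $v_0$ and the $v_i$, $i\in I$. For $j\notin I\cup\{0\}$ and $i\in I$,
\[
w_j\Theta v_i=\sum_{l\in I}(w_l\theta)\,w_j(v_i\circ v_l).
\]
By {\bf(G1)}, this is nonzero for some $i\in I$. The span contains $v_jw_j\Theta v_iw_i\theta$, and therefore $v_j$.

By compactness, the $K$-th singular value of the family \eqref{eq:span} is at least $c$, for all $\Q$ near $\Q_0$ and all $\theta$ with $\theta_1=0$ and $\max\theta-\min\theta=1$.

Let $\Delta=\max_{k,l}\|f_k^\circ-f_l^\circ\|$. If $\Delta>0$, choose a unit $\varphi\in\hat S$ along a pair attaining this maximum. Put $\bar\varphi=\varphi-\langle\varphi,f_1^\circ\rangle$ and $\theta_k=\langle\bar\varphi,f_k^\circ\rangle/\Delta$. The map $V$ of $\vt^\circ$ sends $1$, $\bar\varphi(Y_a)/\Delta$ and $\bar\varphi(Y_a)\bar\varphi(Y_{a+b})/\Delta^2$ to the vectors \eqref{eq:span}. So $\sigma_+(\vt^\circ)\ge c\Delta^2$. The reversed chain gives the same bound for $\sigma_-$, and hence $\sigma^\circ\ge c\Delta^4$.

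If $\Delta^5\ge\eta$, then $\mathcal E\le C\eta^{1/5}$, and Proposition~\ref{prop:bound}(a) gives
\[
d_H(\hat\f,\f^\star)\le C(\rho_N+\eta^{1/5}).
\]
If $\Delta^5<\eta$, take any unit $\varphi\in\hat S$ and define $\bar\varphi$ as above. By \eqref{eq:cs}, $|\E_{\tilde\vt}[\bar\varphi(Y_0)\bar\varphi(Y_a)]|\le\Delta^2+C\eta$ for $1\le a\le K$. Then \eqref{eq:CH}, applied to $\hat\Q$, gives $\max_k\langle\varphi,\tilde f_k-f_1^\circ\rangle^2\le C(\Delta^2+\eta)$. So all the $\tilde f_k$ lie within $C(\Delta+\sqrt\eta)\le C\eta^{1/5}$ of $f_1^\circ$. So do the $\hat f_k$, because $\|\hat f_k-\tilde f_k\|\le\tilde\zeta$. The same bound on $d_H(\hat\f,\f^\star)$ follows. We conclude with $\E\eta^2\le C/N$.

\subsubsection{Lower bound}

Take $\Q=\Q_0$ in the second family of Section~\ref{sec:families}, with $z=0$ and $\pi\xi=0$. Then $P_j-P_j^0$ is divisible by $w^2$, so the divergence is at most $CNw^4$. With $M\asymp N^{1/(4\beta+1)}$ and $w=c\rho_N$, Fano's inequality gives the term $\rho_N$ for large $N$.

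Next, let $\mathcal J\subset\{1,\dots,K-1\}$ index either one real eigenvalue or one pair of conjugate eigenvalues. The matrix $J=\sum_{j\in\mathcal J}v_jw_j$ is real, commutes with $\Q_0$, and has positive trace. Consider the real vectors $\theta$ with $w_j\theta=0$ and $\pi(\theta\circ v_j)=0$ for $j\in\mathcal J$. The span of these constraints is stable under conjugation, and by {\bf(G2)} it contains no $\e_k-\e_l$. So some solution $\theta$ has distinct entries. For this $\theta$ and all $a\ge0$,
\[
J\one=0,\qquad J\Q_0^a\Theta\one=0,\qquad\pi J=0,\qquad\pi\Theta\Q_0^aJ=0 .
\]
Use the first family with these $\theta$ and $J$. In a nonzero term of $P_j$ that contains $J$, the leftmost $J$ has at least two factors $\Theta$ on its left, and the rightmost $J$ has at least two on its right. So $P_j-P_j^0$ is divisible by $tz^5$, and the divergence is at most $CNz^{10}$.

Fix $t>0$ so small that $G_t^{-1}\Q_0G_t\in\mathcal V$, and take $z=cN^{-1/10}$. Le Cam's inequality gives the term $N^{-1/10}$ for every $N$.\qed

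\appendix
\section{Concentration inequalities}

We use two known results. First, let $(W_i)$ be a stationary finite Markov chain with mixing time at most $T$, and let $u$ be a centred function. Then, for a universal constant $C$ \cite{Pau},
\begin{equation}\label{eq:hoeff}
\E\exp\Big(\sum_{i=1}^nu(W_i)\Big)\le\exp\big(CTn\|u\|_\infty^2\big).
\end{equation}

Second, let $Z$ be a sum of independent centred $M\times M$ random matrices, each of norm at most $B$. Let $v^2$ be the operator norm of the covariance matrix of the entries of $Z$, and let $\varsigma^2=\max(\|\E ZZ^\top\|,\|\E Z^\top Z\|)$. Then, with probability at least $1-2Me^{-x}$ and for a universal constant $C$,
\begin{equation}\label{eq:BvH}
\|Z\|\le C\big(\varsigma+\sqrt{v\varsigma}\,\log^{3/4}(2M)+v\sqrt x+B^{1/3}\varsigma^{2/3}x^{2/3}+Bx\big).
\end{equation}
This is \cite[Corollary 2.7]{BvH} combined with \cite[Corollary 2.2]{BBvH}, applied to the symmetric dilation of $Z$.

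\begin{lemma}\label{lem:conc}
Assume {\bf[HF]} and {\bf[HQ]}. Let $\hat\E$ be the average over $n=\lfloor N/(3\ell)\rfloor\ge1$ consecutive disjoint windows of the stationary process. The constants below depend only on $K,\delta,L,\kappa$.
\begin{itemize}
\item[\rm(a)] For $h\in\mathbf L^2(([0,1]^D)^\ell)$, we have $\E(\hat\E h-\E h)^2\le C\|h\|^2/N$.
\item[\rm(b)] Let $M\in\cM_N$, and let $F$ map a window to an $M\times M$ matrix. Suppose that $\int\operatorname{tr}(H^\top F)^2\le w^2\operatorname{tr}(H^\top H)$ for all matrices $H$, and that $\|F\|\le\kappa w\sqrt{NM}/\log^2N$ everywhere. Then $\|\hat\E F-\E F\|\le Cw\sqrt{M/N}$ with probability at least $1-CN^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_i$ be the vector of hidden states in the $i$-th window. This is a stationary Markov chain with at most $K^\ell$ states and bounded mixing time. Given $W=(W_i)$, the windows are independent, with densities at most $L^\ell$.

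(a) The conditional variance of $\hat\E h$ is at most $L^\ell\|h\|^2/n$. The conditional mean is the average of a function of $W_i$ bounded by $L^{\ell/2}\|h\|$. By \eqref{eq:hoeff}, its variance is at most $C\|h\|^2/n$.

(b) Given $W$, apply \eqref{eq:BvH} to $Z=n(\hat\E F-\E[\hat\E F\mid W])$, with $x=4\log N$. We have
\[
v^2\le nL^\ell w^2,\qquad\varsigma^2\le Mv^2,\qquad B\le2\kappa w\sqrt{NM}/\log^2N .
\]
Since $M\ge\log^4N$, each term in \eqref{eq:BvH} is at most $Cw\sqrt{NM}$.

It remains to bound $\E[\hat\E F\mid W]-\E F$. This is a linear combination of at most $K^\ell$ fixed matrices, each of norm at most $L^{\ell/2}w$. The coefficients are the centred empirical frequencies of the states of $W$. By \eqref{eq:hoeff}, they are at most $C\sqrt{\log N/N}\le C\sqrt{M/N}$ with probability at least $1-CN^{-2}$.
\end{proof}

\end{document}
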